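\documentclass[onecolumn]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Uniqueness of the Riemannian and Lorentzian Barrett-Crane Intertwiners in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum simplicity, cross-simplicity and closure constraints are solved in every dimension $D\geq4$ and for any number $n$ of faces. For $SO(D)$ the solution space of an arbitrary set of cross-simplicity constraints is determined. It follows that the Barrett-Crane intertwiner is unique, and that $n-2$ of these constraints already force it. For the Lorentz group with spacelike faces, the Barrett-Crane intertwiner is shown to be the only normalizable solution. The earlier uniqueness theorem, due to Reisenberger, is for $SO(4)$.
\end{abstract}

\section{Introduction}

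Barrett and Crane quantized a Riemannian tetrahedron by constraining the bivectors of its faces, and they found one intertwiner that solves the constraints \cite{BC1}. Reisenberger proved that for $SO(4)$ there is no other, at any valence \cite{R}. Maran gave a second derivation for four faces, in which cross-simplicity is solved first and closure last \cite{M1}, and applied the same graphical method to $SO(4,\mathbb C)$ \cite{M2}. These arguments use the splitting of the group into left and right factors.

The intertwiner was extended to $SO(D)$ by Freidel, Krasnov and Puzio \cite{FKP}, and to the Lorentz group by Barrett and Crane \cite{BC2}. Uniqueness is sometimes stated in this generality \cite{A}, but I know of no proof for $D\geq5$ or for the Lorentz group. In the Lorentzian case a selection principle is also required, because \cite{BC2} proposes further vertices based on the de Sitter hyperboloid.

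Here I prove the following for every $D\geq4$.
\begin{enumerate}
\item For $SO(D)$, the cross-simplicity constraints along any connected graph on the faces imply all the others. Their solutions are spanned by products of zonal harmonics with a common pole (Theorem \ref{graph}).
\item With closure, the $SO(D)$ intertwiner is unique at every valence $n$. It is forced by $n-2$ of the $\binom n2$ constraints, and this number cannot be lowered in general (Theorem \ref{riem}).
\item For $SO_0(1,D-1)$, at every valence $n\geq4$ and for all spherical principal series labels, the intertwiner is the only normalizable solution (Theorem \ref{lor}). For a tetrahedron, local integrability is enough (Theorem \ref{tet}).
\end{enumerate}
I follow Maran's order of imposing the constraints. The Lorentzian tetrahedron leads to equations known in conformal field theory, and I credit that work where it is used.

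\section{Review}

Let $B_1,\dots,B_n$ be the bivectors of the faces of a cell in a $D$-dimensional flat space. After quantization $B_i$ is the generator of the rotation or Lorentz group in the $i$-th representation. The constraints are \cite{BC1,FKP}:
\begin{enumerate}
\item Simplicity: $B_i\wedge B_i=0$.
\item Cross-simplicity: $C_{ij}:=B_i\wedge B_j=0$ for $i\neq j$.
\item Closure: $\sum_iB_i=0$, so that the state is invariant.
\end{enumerate}
A wedge product vanishes on a state when all its components do. As in \cite{M1}, the non-degeneracy inequalities are not imposed. Once simplicity holds,
\begin{equation}\label{pair}
2C_{ij}=(B_i+B_j)\wedge(B_i+B_j).
\end{equation}

In both signatures I represent a state by a homogeneous function of null vectors $z_1,\dots,z_n$, and I write $s_{ij}=z_i\cdot z_j$. Then $B_i=z_i\wedge\partial/\partial z_i$. This operator is tangent to the null cone and satisfies simplicity identically. For any vector $u$,
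\[
B_i\,(u\cdot z_i)^{\lambda}=\lambda\,(u\cdot z_i)^{\lambda-1}\,z_i\wedge u .
\]
Since $u\wedge u=0$, every product $\prod_i(u\cdot z_i)^{\lambda_i}$ is annihilated by all the $C_{ij}$. The Barrett-Crane intertwiner is the integral of such a product over unit vectors $u$. The problem is to show that nothing else solves the constraints.

\section{The Riemannian Case}

\subsection{The Simplicity Constraint}

Let $N=\{z\in\mathbb C^D:z\cdot z=0\}$, and let $H_l$ be the space of homogeneous polynomial functions of degree $l$ on $N$. Restriction to $N$ identifies the harmonic polynomials of degree $l$ with $H_l$. The $H_l$ are exactly the irreducible representations of $SO(D)$ annihilated by $B\wedge B$ \cite{FKP}. For $D=4$, $H_l$ has spins $(l/2,l/2)$.

Faces with label $0$ can be deleted, so I fix labels $\mathbf l=(l_1,\dots,l_n)$ with all $l_i\geq1$, and put $L=\sum l_i$. Define
\[
Z(\mathbf l)=\operatorname{span}\Big\{\prod_i(u\cdot z_i)^{l_i}:u\in S^{D-1}\Big\}\subset H_{l_1}\otimes\dots\otimes H_{l_n},
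\]
\[
\Psi_{\mathbf l}=\int_{S^{D-1}}\prod_i(u\cdot z_i)^{l_i}\,du .
\]
The factor $(u\cdot z)^l$ corresponds to the zonal harmonic with pole $u$, so $\Psi_{\mathbf l}$ is the intertwiner of \cite{BC1,FKP}.

\begin{lemma}\label{content}
$\Psi_{\mathbf l}\neq0$ if and only if $L$ is even and $2\max_il_i\leq L$. Moreover $Z(\mathbf l)\cong\bigoplus_{m\in M(\mathbf l)}H_m$, where
\[
M(\mathbf l)=\{m:\ m\equiv L \bmod 2,\quad \max(0,\,2\max_il_i-L)\leq m\leq L\}.
\]
\end{lemma}

\begin{proof}
Replace the sphere integral by a Gaussian integral and use Wick's theorem. Since $z_i\cdot z_i=0$, $\Psi_{\mathbf l}$ is a positive multiple of
\[
\sum_k\prod_{i<j}\frac{s_{ij}^{k_{ij}}}{k_{ij}!},
\]
summed over integers $k_{ij}=k_{ji}\geq0$ with $\sum_{j\neq i}k_{ij}=l_i$. Taking $z_j=(1,i\xi_j)$ with distinct real unit vectors $\xi_j$ makes every $s_{ij}$ positive. So $\Psi_{\mathbf l}\neq0$ exactly when some such $k$ exists. The stated conditions are necessary for this. They are also sufficient, as one sees by repeatedly lowering the two largest labels by one.

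The space $Z(\mathbf l)$ is the image of $L^2(S^{D-1})=\bigoplus_mH_m$ under $Y\mapsto\int Y(u)\prod_i(u\cdot z_i)^{l_i}du$. The harmonics of degree $m$ are spanned by the functions $(u\cdot z_0)^m$ with $z_0\in N$. Hence $H_m$ survives exactly when $\Psi_{(m,\mathbf l)}\neq0$, which means $m\in M(\mathbf l)$.
\end{proof}

\subsection{The Cross-Simplicity Constraints}

I begin with two faces. Let $\iota_{a,b}:H_{a+b}\to H_a\otimes H_b$ be the polarization of harmonic polynomials. It sends $(w\cdot z)^{a+b}$ to $(w\cdot z_1)^a(w\cdot z_2)^b$ for $w\in N$. These powers span $H_{a+b}$, so
\begin{equation}\label{diag}
(\iota_{a,b}g)(z,z)=g(z),\qquad (B_1\iota_{a,b}g)(z,z)=\frac a{a+b}\,(Bg)(z).
\end{equation}

\begin{lemma}\label{two}
Every solution of $C_{12}f=0$ in $H_{l_1}\otimes H_{l_2}$ has a unique expansion
\begin{equation}\label{expand}
f=\sum_{k=0}^{\min(l_1,l_2)}s_{12}^k\ \iota_{l_1-k,\,l_2-k}\,g_k,\qquad g_k\in H_{l_1+l_2-2k}.
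\end{equation}
\end{lemma}

\begin{proof}
By (\ref{pair}) the solution space is the sum of the subrepresentations of type $H_m$. The multiplicity of $H_m$ is the dimension of the invariants in $H_{l_1}\otimes H_{l_2}\otimes H_m$. Since $D>3$, the invariants of three vectors are polynomials in their scalar products. A monomial in $s_{12},s_{13},s_{23}$ of degrees $(l_1,l_2,m)$ exists only for $m=l_1+l_2-2k$ with $0\leq k\leq\min(l_1,l_2)$, and it is then unique. The terms of (\ref{expand}) realize these copies.
\end{proof}

The main step is to see what the other constraints say about the first nonzero term of (\ref{expand}).

\begin{lemma}\label{star}
If $C_{1j}f=0$ for $j=2,\dots,n$, then $f\in Z(\mathbf l)$.
\end{lemma}

\begin{proof}
I use induction on $n$. The case $n=1$ is trivial. Let $\mathcal S$ be the solution space, and put $L'=\sum_{j\geq3}l_j$. Expand $f\in\mathcal S$ as in (\ref{expand}), where now $g_k=g_k(z,z_3,\dots,z_n)$. Let $\mathcal S_k$ be the subspace on which $g_0=\dots=g_{k-1}=0$. The map $f\mapsto g_k$ is equivariant, and it is injective on $\mathcal S_k/\mathcal S_{k+1}$.

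\emph{The term $k=0$.} Both $s_{12}$ and $B_1s_{12}=z_1\wedge z_2$ vanish when $z_1=z_2$. Restricting $C_{1j}f=0$ to $z_1=z_2$ and using (\ref{diag}) gives
\[
\frac{l_1}{l_1+l_2}\,B\wedge B_j\,g_0=0\qquad(j\geq3).
\]
By induction $g_0\in Z(l_1+l_2,l_3,\dots,l_n)$. By Lemma \ref{content}, $\mathcal S_0/\mathcal S_1$ is therefore a sum of distinct $H_m$, with $m\in M(\mathbf l)$ and $m\geq l_1+l_2-L'$.

\emph{The terms $k\geq1$.} Write $f\in\mathcal S_k$ as $s_{12}^kh$, so that $h(z,z,\dots)=g_k$. For $j\geq3$,
\[
0=C_{1j}f=s_{12}^{k-1}\big(k\,z_1\wedge z_2\wedge B_jh+s_{12}\,C_{1j}h\big).
\]
The variety $N^n$ is irreducible, so the bracket vanishes. Thus $z_1\wedge z_2\wedge B_jh=0$ wherever $s_{12}=0$. Put $z_1=z$ and $z_2=z+tw$ with $w\cdot w=w\cdot z=0$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{ind}
z\wedge w\wedge z_j\wedge\frac{\partial g_k}{\partial z_j}=0 .
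\end{equation}

Suppose $z\cdot z_j\neq0$. The space $W=\{z,z_j\}^\perp$ is nondegenerate of dimension $D-2\geq2$, so it contains two independent null vectors. By (\ref{ind}) the $W$-component of $\partial g_k/\partial z_j$ is parallel to both, and so it vanishes. But $W$ is the tangent space at $z_j$ of the connected slice $\{y\in N:z\cdot y=z\cdot z_j\}$. Hence $g_k$ depends on $z_j$ only through $z\cdot z_j$. This holds for every $j\geq3$, so
\[
g_k=q(z)\prod_{j\geq3}(z\cdot z_j)^{l_j}.
\]
The function $q$ is regular on $N\setminus\{0\}$, because the $z_j$ can be chosen freely. The cone $N$ is normal, so $q$ is a polynomial. Its degree is $m=l_1+l_2-L'-2k$.

Therefore $\mathcal S_k/\mathcal S_{k+1}$ is zero if $m<0$, and is zero or $H_m$ otherwise. If $m\geq0$, then $m\in M(\mathbf l)$. Indeed $k\leq\min(l_1,l_2)$ gives $m\geq2\max(l_1,l_2)-L$, and $L'<l_1+l_2$ gives $2l_j-L<0$ for $j\geq3$.

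The values of $m$ found for different $k$ are distinct. Hence $\dim\mathcal S\leq\dim Z(\mathbf l)$. Since $Z(\mathbf l)\subset\mathcal S$, the two spaces are equal.
\end{proof}

\begin{theorem}\label{graph}
Let $D\geq4$, and let $\Gamma$ be any graph on $\{1,\dots,n\}$, with connected components $A_1,\dots,A_r$. The joint kernel of the $C_{ij}$ with $ij$ an edge of $\Gamma$ is
\[
Z(\mathbf l_{A_1})\otimes\dots\otimes Z(\mathbf l_{A_r}),
\]
where $\mathbf l_A$ denotes the labels of the faces in $A$.
\end{theorem}

\begin{proof}
If $C_{ij}f=C_{ik}f=0$, apply Lemma \ref{star} to the faces $i,j,k$, with the other variables fixed. This gives $C_{jk}f=0$. So all the constraints within each component hold. Now apply Lemma \ref{star} to each component. The reverse inclusion was noted in Section 2.
\end{proof}

\subsection{The $SO(D)$ Barrett-Crane Intertwiner}

It remains to impose closure.

\begin{theorem}\label{riem}
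Let $D\geq4$. Every invariant solution of the cross-simplicity constraints is a multiple of $\Psi_{\mathbf l}$. It is enough to impose the $n-2$ constraints along a tree that connects $n-1$ of the faces. For $n\geq4$ and $\mathbf l=(2,\dots,2)$, no set of $n-3$ constraints is enough.
\end{theorem}

\begin{proof}
Let the tree connect the first $n-1$ faces. By Theorem \ref{graph} the solutions are the invariants of $Z(l_1,\dots,l_{n-1})\otimes H_{l_n}$. By Lemma \ref{content} they form a line if $\Psi_{\mathbf l}\neq0$, and they vanish otherwise.

A graph with $n-3$ edges has at least three components. Add edges until it has exactly three, which can only reduce the solution space. When all labels are $2$, each of the three spaces $Z$ contains $H_2$. One component has at least two faces, so its space also contains $H_0$. Both $H_2\otimes H_2\otimes H_2$ and $H_2\otimes H_2\otimes H_0$ contain an invariant, so there are at least two independent solutions.
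\end{proof}

\section{The Lorentzian Case}

\subsection{The Simplicity Constraint}

Put $d=D-2\geq2$ and $G=SO_0(1,D-1)$. Let $X=G/K$ be the future unit hyperboloid, with base point $o$. The future null vectors with $o\cdot z=1$ form a sphere $S^d$, which I give total measure one.

Spacelike faces carry the spherical principal series $\mathcal H_\rho$, $\rho\in\mathbb R$ \cite{BC2}. This is the space of functions on the future cone that are homogeneous of degree $-\Delta$, with $\Delta=d/2+i\rho$, and square integrable on $S^d$. Put
\[
v_\rho(x)=(x\cdot z)^{-\Delta}\in\mathcal H_\rho,\qquad \varphi_\rho(x)=\langle v_\rho(x),v_\rho(o)\rangle .
\]
I use the following standard facts \cite{H}.
\begin{itemize}
\item The spherical function $\varphi_\rho$ is real, and $|\varphi_\rho|\leq\varphi_0\leq C(1+r)e^{-dr/2}$ at distance $r$ from $o$. Volume grows as $e^{dr}$, so $\varphi_0^3$ is integrable.
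\item $L^2(X)=\int^\oplus_{\sigma>0}\mathcal H_\sigma\,d\mu(\sigma)$, with $\mu$ equivalent to Lebesgue measure. The $\mathcal H_\sigma$ are irreducible and pairwise inequivalent.
\end{itemize}
A product $\varphi$ of two or more of the $\varphi_\rho$ is positive definite and square integrable. Therefore
\begin{equation}\label{mult}
\varphi=\int m(\sigma)\,\varphi_\sigma\,d\mu(\sigma),\qquad m(\sigma)=\int_X\varphi\,\varphi_\sigma\,dx\geq0 .
\end{equation}
The decay of $\varphi$ makes $m$ real analytic, so $m>0$ almost everywhere. I call $m$ the multiplier of $\varphi$.

Fix real labels $\rho_1,\dots,\rho_n$ with $n\geq4$. A \emph{vertex} is a $G$-invariant function $F(z_1,\dots,z_n)$, homogeneous of degree $-\Delta_i$ in $z_i$, which is locally integrable on the set where the $n$ points of $S^d$ are distinct. It is a \emph{solution} if all $C_{ij}F=0$ on that set, in the sense of distributions.

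The group $G$ is transitive on triples of distinct points, with compact stabilizer $SO(d-1)$. So there is a function $\beta\geq0$ of any three chosen points with $\int_G\beta(g\mathbf z)\,dg=1$. Define
\[
\|F\|^2=\int_{(S^d)^n}\beta\,|F|^2\,d\mathbf z .
\]
This is the integral of the invariant density $|F|^2$ over the space of orbits, and it does not depend on $\beta$. I call $F$ \emph{normalizable} if $\|F\|<\infty$. Such an $F$ is locally square integrable wherever some three of the points are distinct.

Let $u\geq0$ be homogeneous of degree $-d/2$ in each variable, and put $Au=\int_Gu(g\mathbf z)\,dg$. Inserting $\int_G\beta(g\mathbf z)\,dg=1$ and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{avg}
\int|F|\,u\,d\mathbf z\leq\|F\|\,\|Au\|,\qquad \|Au\|^2=\int_G\langle u\circ g,u\rangle\,dg .
\end{equation}

The Barrett-Crane vertex is
\[
\Psi=\int_X\prod_i(x\cdot z_i)^{-\Delta_i}\,dx .
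\]
The integral converges in $L^1((S^d)^n)$, since $\varphi_0^n$ is integrable. Each integrand satisfies the constraints, so $\Psi$ is a solution. With $u=\prod_i(o\cdot z_i)^{-d/2}$ we have $|\Psi|\leq Au$, so $\Psi$ is normalizable by (\ref{avg}). It is nonzero because
\[
\int\Psi\,d\mathbf z=\int_X\prod_i\varphi_{\rho_i}\,dx=\int m\,\tilde m\,d\mu>0,
\]
where $m$ and $\tilde m$ are the multipliers of the first two factors and of the remaining ones.

\subsection{The Cross-Simplicity Constraint for Two Faces}

Let $Z_{12}$ be the closed span of the vectors $v_{\rho_1}(x)\otimes v_{\rho_2}(x)$, and let $m$ be the multiplier of $\varphi_{\rho_1}\varphi_{\rho_2}$. By (\ref{mult}) the rule
\begin{equation}\label{U}
U:\ v_{\rho_1}(x)\otimes v_{\rho_2}(x)\longmapsto\big(\sqrt{m(\sigma)}\,v_\sigma(x)\big)_{\sigma>0}
\end{equation}
preserves inner products. It extends to an equivariant isometry from $Z_{12}$ to $\int^\oplus\mathcal H_\sigma\,d\mu$. It is onto, since the target is multiplicity free and $m>0$ almost everywhere.

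I need one more published result, from \cite{Nai} for $d=2$ and \cite{DMPPT} in general; see also \cite[Tables 1.2, 1.3]{PSS}. It states that, with multiplicity one,
\begin{equation}\label{CG}
\mathcal H_{\rho_1}\otimes\mathcal H_{\rho_2}\cong\bigoplus_\ell\int^\oplus_{\sigma>0}\pi_{\ell,\sigma}\,d\sigma .
\end{equation}
Here $\pi_{\ell,\sigma}$ is the irreducible principal series of spin $\ell$, and $\pi_{0,\sigma}=\mathcal H_\sigma$. The sum is over integers $\ell\geq0$ if $d\geq3$, and over all integers if $d=2$.

\begin{lemma}\label{twoL}
If $h\in\mathcal H_{\rho_1}\otimes\mathcal H_{\rho_2}$ satisfies $C_{12}h=0$ on $z_1\neq z_2$, then $h\in Z_{12}$.
\end{lemma}

\begin{proof}
Such $h$ form a closed invariant subspace, in which the smooth vectors of $G$ are dense. On a smooth vector the right side of (\ref{pair}) gives an $L^2$ function. This function vanishes off the diagonal, so it is zero. Hence almost every component of the vector in (\ref{CG}) is annihilated by $B\wedge B$.

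Realize $\pi_{\ell,\sigma}$ on spin $\ell$ fields $\chi$ on $\mathbb R^d$. One component of $B\wedge B$ is the dilatation times the rotation $J_{12}$, plus products of a translation and a special conformal generator in the two different directions $1$ and $2$. Moving the special conformal generators to the left produces only multiples of $J_{12}$, and these generators then give zero at the origin. So this component sends $\chi$ to a field whose value at the origin is $(\alpha\sigma+\alpha')J_{12}\chi(0)$, for constants $\alpha\neq0$ and $\alpha'$.

For $\ell\neq0$ and almost every $\sigma$, the operator $B\wedge B$ is thus nonzero. By irreducibility its kernel is trivial. Therefore $h$ lies in the part $\ell=0$ of (\ref{CG}). By (\ref{U}) and multiplicity one, that part is $Z_{12}$.
\end{proof}

\subsection{The Cross-Simplicity Constraints for a Tetrahedron}

\begin{theorem}\label{tet}
Let $D\geq4$ and $n=4$. Every vertex with $C_{12}F=C_{13}F=0$ is a multiple of $\Psi$.
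\end{theorem}

Equations (\ref{john}) below also express the Yangian invariance of conformal integrals \cite{LMM,RZ}. The triple-$K$ form of the four-point integral is in \cite{BMS3}. The selection of this integral by its regularity on degenerate triangles is known from momentum space conformal field theory \cite{BMS1,BMS2,DC}. What has to be added is the reduction of the constraints to these equations, the passage from regularity to local integrability, and the exclusion of a parity odd solution when $D=4$.

\begin{proof}
\emph{Step 1: reduction to three variables.} Put
\[
p_1=\sqrt{s_{12}s_{34}},\quad p_2=\sqrt{s_{13}s_{24}},\quad p_3=\sqrt{s_{14}s_{23}},\qquad \delta_a=p_1+p_2+p_3-2p_a .
\]
Use stereographic coordinates to place the four points at $\infty,0,e,\zeta\in\mathbb R^d\cup\{\infty\}$, where $|e|=1$. Let $\zeta_\perp\in\mathbb R^{d-1}$ be the part of $\zeta$ orthogonal to $e$. Then $p$ is proportional to $(|\zeta-e|,|\zeta|,1)$, the sides of a triangle.

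The $z_i$ are linearly independent exactly when $\zeta_\perp\neq0$. Call this set $\Omega$. On it $p$ fills the convex cone $T=\{\delta_1,\delta_2,\delta_3>0\}$. The three open faces of $T$ correspond to the three intervals of the line $\zeta_\perp=0$ with $0$ and $e$ removed. Near each of them the relevant $\delta_a$ is comparable to $|\zeta_\perp|^2$.

The set $\Omega$ is connected if $d\geq3$, and has two components if $d=2$. On each component an invariant function depends only on the $s_{ij}$, and the map to the $s_{ij}$ is a submersion. Write $\partial_{ij}=\partial/\partial s_{ij}$. Then $B_1F=\sum_jz_1\wedge z_j\,\partial_{1j}F$, and wedging with $B_2$ gives
\begin{equation}\label{C12}
C_{12}F=z_1\wedge z_3\wedge z_2\wedge z_4\ (\partial_{13}\partial_{24}-\partial_{14}\partial_{23})F .
\end{equation}
Exchanging $2$ and $3$ gives $C_{13}$. So on $\Omega$ the constraints are
\begin{equation}\label{john}
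\partial_{12}\partial_{34}F=\partial_{13}\partial_{24}F=\partial_{14}\partial_{23}F .
\end{equation}

Let $\Sigma=\sum_i\Delta_i$, $\kappa=(\Sigma-3)/2$, and $\nu_a=\Delta_1+\Delta_{a+1}-\Sigma/2$ for $a=1,2,3$. The $\nu_a$ are imaginary, and $\operatorname{Re}\kappa=d-\frac32>0$. The homogeneity of $F$ is equivalent to
\begin{equation}\label{ansatz}
F=\Big(\frac{s_{34}}{s_{12}}\Big)^{\nu_1/2}\Big(\frac{s_{24}}{s_{13}}\Big)^{\nu_2/2}\Big(\frac{s_{23}}{s_{14}}\Big)^{\nu_3/2}\frac{f(p)}{\sqrt{p_1p_2p_3}},
\end{equation}
with $f$ homogeneous of degree $-\kappa$. The three operators in (\ref{john}) act on $f$ as $\frac14\mathcal L_1,\frac14\mathcal L_2,\frac14\mathcal L_3$, where
\[
\mathcal L_a=\partial_a^2+\frac{\frac14-\nu_a^2}{p_a^2},\qquad\partial_a=\frac\partial{\partial p_a}.
\]
Thus $\mathcal L_1f=\mathcal L_2f=\mathcal L_3f$ on $T$.

\emph{Step 2: there are at most four solutions on $T$.} Set $p_3=1$ and eliminate $\partial_3$ by Euler's relation. This leaves two equations with principal symbols
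\[
\xi_1^2-\xi_2^2,\qquad \xi_1^2-(p_1\xi_1+p_2\xi_2)^2 .
\]
These have a common complex root only if $p_1\pm p_2=\pm1$, which does not happen in $T$. So the system is elliptic, and its distributional solutions are smooth.

Two coprime binary quadratic forms generate all binary cubic forms. Hence the equations express every third derivative of $f$ through lower derivatives, and the $2$-jet of $f$ obeys a linear ordinary differential equation along any path. That jet has six components subject to two independent relations. So the solution space has dimension at most four.

\emph{Step 3: the four solutions.} Put $\mathsf K_a(t)=\sqrt t\,K_{\nu_a}(t)$ and $\mathsf I_a(t)=\sqrt t\,I_{\nu_a}(t)$, with the modified Bessel functions. Both $\mathsf K_a(tp_a)$ and $\mathsf I_a(tp_a)$ are eigenfunctions of $\mathcal L_a$ with eigenvalue $t^2$. Define
\[
f_0=\int_0^\infty t^{\kappa-1}\,\mathsf K_1(tp_1)\,\mathsf K_2(tp_2)\,\mathsf K_3(tp_3)\,dt,
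\]
and let $f_a$ be the same integral with $\mathsf K_a$ replaced by $\mathsf I_a$. At $t=0$ all factors are $O(\sqrt t\,|\log t|)$. At infinity, with relative error $O(1/t)$,
\[
\mathsf K_a(t)\sim\sqrt{\pi/2}\,e^{-t},\qquad \mathsf I_a(t)\sim e^t/\sqrt{2\pi}.
\]
So $f_0$ is analytic for all positive $p$, and $f_a$ is analytic for positive $p$ with $\delta_a>0$. All four are solutions on $T$.

The function $f_0$ is not zero. Its integral against $dp_1dp_2/(p_1p_2)$ at $p_3=1$ is a product of three values of Mellin transforms of the $K_{\nu_a}$, hence a nonzero product of Gamma functions.

As $p$ approaches the open face $\delta_a=0$,
\[
f_a=\sqrt{\pi/8}\ \Gamma(\kappa)\,\delta_a^{-\kappa}\,(1+o(1)),
\]
while the other three functions stay bounded. Hence $f_0,f_1,f_2,f_3$ are independent, and by Step 2 they are a basis.

Near that face $|f_a|$ is comparable to $|\zeta_\perp|^{3-2d}$. For $d\geq2$ this is not integrable at the origin of $\mathbb R^{d-1}$, even on one side when $d=2$. Local integrability therefore removes $f_1,f_2,f_3$. On each component of $\Omega$, $F$ is a multiple of the function $F_0$ obtained by putting $f_0$ in (\ref{ansatz}). For $d\geq3$ the solutions thus span at most a line, and $\Psi$ is one of them.

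\emph{Step 4: the case $d=2$.} The function $F_0$ is a smooth solution wherever the points are distinct. It remains to show that $\operatorname{sgn}(\epsilon)F_0$ is not a solution, where $\epsilon=\det(z_1,z_2,z_3,z_4)$. Suppose that it is.

Near the face $\delta:=\delta_1=0$ write $f_0=\delta^k\psi$, with $k\geq0$ and $\psi$ analytic and not identically zero on the face. For any smooth function $\chi$ of $\delta$,
\begin{equation}\label{transport}
\begin{aligned}
(\mathcal L_2-\mathcal L_3)(\chi\psi)&=\chi\,(\mathcal L_2-\mathcal L_3)\psi+2\chi'\,(\partial_2-\partial_3)\psi,\\
(\mathcal L_1-\mathcal L_3)(\chi\psi)&=\chi\,(\mathcal L_1-\mathcal L_3)\psi-2\chi'\,(\partial_1+\partial_3)\psi .
\end{aligned}
\end{equation}
The fields $\partial_2-\partial_3$ and $\partial_1+\partial_3$ span the tangent plane of the face. I claim that both annihilate $\psi$ there.

If $k\geq1$, take $\chi=\delta^k$ in (\ref{transport}) and read off the coefficient of $\delta^{k-1}$.

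If $k=0$, use the Gram identity $\epsilon^2=(p_1+p_2+p_3)\delta_1\delta_2\delta_3$. It shows that near the face $\eta=\operatorname{sgn}(\epsilon)\sqrt\delta$ is a smooth, nowhere vanishing multiple of $\epsilon$, and hence a transverse coordinate. For smooth $\theta$, equations (\ref{C12}) and (\ref{transport}) give
\[
C_{12}\big(\theta(\eta)F_0\big)=b\,\theta'(\eta)\,(\partial_2-\partial_3)f_0,
\]
where $b$ is smooth and nowhere zero. Here the factor $\epsilon$ in (\ref{C12}) cancels the denominator of $\chi'=\theta'/2\eta$. By approximation the identity holds for $\theta=\operatorname{sgn}$, whose derivative is twice the Dirac measure. So $(\partial_2-\partial_3)f_0=0$ on the face. In the same way $C_{13}$ gives $(\partial_1+\partial_3)f_0=0$ there.

Thus $\psi$ is a nonzero constant on the face. But $\psi$ is homogeneous of degree $-\kappa-k\neq0$, which is a contradiction.
\end{proof}

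The functions $f_1,f_2,f_3$ show that on $\Omega$ the constraints alone do not give uniqueness.

\subsection{The $SO_0(1,D-1)$ Barrett-Crane Intertwiner}

Higher valence is reached by fusing two faces and comparing two channels, in the spirit of \cite{R}.

\begin{theorem}\label{lor}
Let $D\geq4$, $n\geq4$ and $\rho_1,\dots,\rho_n\in\mathbb R$. The normalizable solutions are exactly the multiples of $\Psi$.
\end{theorem}

\begin{proof}
I use induction on $n$, starting from Theorem \ref{tet}. Let $n\geq5$, and let $F$ be a normalizable solution.

\emph{Step 1: coincident points.} Since $d\geq2$, there are smooth cutoffs that vanish near a given finite subset of $S^d$ and tend to $1$ in the Sobolev space $W^{1,2}(S^d)$. The operator $C_{ij}$ is of first order in $z_i$ and of first order in $z_j$. Fix the other points, and multiply test functions by such cutoffs in $z_i$ and $z_j$. In the limit, $C_{ij}F=0$ holds wherever $z_i\neq z_j$ and $F$ is locally square integrable. This includes all configurations in which $z_i\neq z_j$ and the points $\mathbf y=(z_3,\dots,z_n)$ are distinct, because $n-2\geq3$.

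\emph{Step 2: fusing two faces.} For almost every $\mathbf y$, the function $F(\cdot,\cdot,\mathbf y)$ lies in $\mathcal H_{\rho_1}\otimes\mathcal H_{\rho_2}$. By Step 1 and Lemma \ref{twoL} it lies in $Z_{12}$. Apply $U$ to obtain functions $F_\sigma(z,\mathbf y)$. Choosing $\beta$ to depend only on $\mathbf y$ gives
\[
\|F\|^2=\int\|F_\sigma\|^2\,d\mu(\sigma).
\]

The map $U$ is equivariant, and it commutes with integration against test functions of $\mathbf y$. Use countable dense sets of group elements and of test functions. Then for almost every $\sigma$, $F_\sigma$ is a normalizable vertex of valence $n-1$ with $C_{ij}F_\sigma=0$ for $i,j\geq3$. The constraints involving the fused face follow from closure:
\[
B_j\wedge B\,F_\sigma=-\sum_{i\geq3}B_j\wedge B_i\,F_\sigma=0 .
\]
Let $\Psi_\sigma$ be the Barrett-Crane vertex with labels $(\sigma,\rho_3,\dots,\rho_n)$. By induction,
\begin{equation}\label{c}
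F_\sigma=c(\sigma)\sqrt{m(\sigma)}\,\Psi_\sigma
\end{equation}
for a measurable function $c$. By (\ref{U}), $F=\Psi$ corresponds to $c=1$. So it suffices to prove that $c$ is constant. Fusing the faces $n-1$ and $n$ instead gives corresponding objects $U'$, $m'$ and $c'$.

\emph{Step 3: an estimate.} Let $e,e'\geq0$ be $K$-invariant vectors of $\mathcal H_0\otimes\mathcal H_0$. Then
\begin{equation}\label{herz}
\langle e\circ g,e'\rangle\leq\varphi_0(go)\,\|e\|\,\|e'\| .
\end{equation}
This is an instance of Herz's majorization \cite{Herz}. To prove it, apply the Cauchy-Schwarz inequality in the second variable. The norm of $e(z_1,\cdot)$ equals $\|e\|$ for almost every $z_1\in S^d$, by $K$-invariance, and likewise for $e'$. The remaining integral over $z_1$ is $\varphi_0(go)$.

\emph{Step 4: comparing the channels.} Let $a$ and $b$ be bounded functions of compact support, such that $c$ is bounded on $\{a\neq0\}$ and $c'$ is bounded on $\{b\neq0\}$. Define the $K$-invariant vectors
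\[
e_a=U^{-1}\big(a(\sigma)v_\sigma(o)\big),\qquad e'_b=U'^{-1}\big(b(\tau)v_\tau(o)\big),
\]
and put
\[
Q=\int_{(S^d)^n}F\ \overline{e_a(z_1,z_2)}\ \overline{e'_b(z_{n-1},z_n)}\ d\mathbf z .
\]
Let $u$ equal $|e_a||e'_b|$ on $(S^d)^n$. By (\ref{herz}), $\langle u\circ g,u\rangle\leq C\varphi_0(go)^{n-2}$. This is integrable since $n\geq5$, so $Q$ converges absolutely by (\ref{avg}).

Integrate first over $z_1$ and $z_2$. By (\ref{c}) this gives
\[
\langle F(\cdot,\cdot,\mathbf y),e_a\rangle=\int c(\sigma)\sqrt{m(\sigma)}\ \overline{a(\sigma)}\int_X\varphi_\sigma(x)\prod_{j\geq3}(x\cdot z_j)^{-\Delta_j}\,dx\,d\mu(\sigma).
\]
Now integrate over $\mathbf y$. By (\ref{herz}) the $x$-integrand is again dominated by $C\varphi_0^{n-2}$, so the integrals can be exchanged. Each middle face gives $\varphi_{\rho_j}(x)$. By the analogue of (\ref{U}), the last two faces give $\int\sqrt{m'(\tau)}\,\overline{b(\tau)}\,\varphi_\tau(x)\,d\mu(\tau)$. Hence
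\[
Q=\iint c(\sigma)\ \overline{a(\sigma)b(\tau)}\ w(\sigma,\tau)\,d\mu(\sigma)\,d\mu(\tau),
\]
where
\[
w(\sigma,\tau)=\sqrt{m(\sigma)m'(\tau)}\int_X\varphi_\sigma\,\varphi_\tau\prod_{j=3}^{n-2}\varphi_{\rho_j}\,dx .
\]

Integrating first over $z_{n-1}$ and $z_n$ gives the same formula with $c'(\tau)$ in place of $c(\sigma)$. Since $a$ and $b$ are arbitrary, $(c(\sigma)-c'(\tau))\,w(\sigma,\tau)=0$ almost everywhere.

For fixed $\sigma$, the integral in $w$ is the multiplier of a product of $n-3\geq2$ spherical functions. So $w>0$ almost everywhere, and $c(\sigma)=c'(\tau)$ for almost all pairs $(\sigma,\tau)$. Therefore $c$ is constant, and $F=c\Psi$.
\end{proof}

Theorem \ref{lor} does not classify non-normalizable distributional solutions, and it does not cover the discrete representations used for timelike faces.

\end{document}
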